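# Existence of Feedback Nash Equilibria for Linear-Quadratic Differential Games: Finite and Infinite Horizon Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier existence theorems for feedback Nash equilibria of nonzero-sum linear-quadratic (LQ) differential games require a short horizon, a scalar state, or smallness or structural conditions on the data. This paper gives existence theorems with a sharp condition on the control weights. Firstly, when each player pays only for the state and for his own control, the coupled Riccati differential equations are shown to be solvable on every finite horizon, for arbitrary dynamics and arbitrary positive semi-definite state weights. More generally, let the weight $R_{ij}$ of player $i$ on the control of player $j$ satisfy $0\le R_{ij}\le\theta R_{jj}$. Then all such $N$-player games have an equilibrium on all horizons if and only if $\theta\le(2N-1)/(N-1)$. Secondly, the infinite horizon problem is studied. Under controllability and detectability, all games with $0<R_{ij}\le\theta R_{jj}$ have a stabilizing equilibrium if and only if $\theta<(2N-1)/(N-1)$. For positive definite state weights, zero cross weights are allowed when the joint input matrix is invertible, and when there are two single-input players. Controllability cannot be weakened to stabilizability. The main tools are a comparison with the cooperative optimal cost and a determinant inequality.

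## I. Introduction

This paper considers the existence of feedback Nash equilibria in LQ differential games. Several players act on one linear system, and each minimizes his own quadratic cost. Starr and Ho [1] showed in 1969 that linear feedback equilibria are described by coupled matrix Riccati equations. These equations are now a basic tool in control and economics, see [2]–[4] and the references therein. With one player and nonnegative weights, the Riccati equation is solvable on every horizon. With several players, solvability is usually taken as a hypothesis, as in [2], [3] and in the stochastic theory of [5].

For the finite horizon case, the local theory was developed in [6]. Reference [7] gave sufficient conditions relating the horizon to the norms of the data, and [8] analyzed a special class of games. The closest earlier work is that of Freiling, Jank and Abou-Kandil [9], who obtained global existence from comparison theorems under additional hypotheses. The scalar case was studied in [10], and structured games with many players in [11].

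For the infinite horizon case, [12] applied Brouwer's theorem under norm conditions, such as a sufficient degree of open-loop stability. Scalar games are well understood [3], [10], [13]. For matrix games, iterative and algebraic methods of computing equilibria were proposed in [14] and [15].

To the best of our knowledge, two basic questions have remained open. Firstly, can the coupled Riccati differential equations blow up when all weights are nonnegative and no player pays for the controls of the others? Secondly, do system-theoretic assumptions guarantee a stabilizing equilibrium, without smallness conditions on the dynamics or the state weights? The common difficulty is the lack of an upper bound. Optimality bounds the cost of one player only in terms of the unknown gains of the others.

We answer the first question completely, and the second for broad classes of games. Part of the argument resembles the way Zhang and Qi [16] treat the coupled Riccati equations of mean-field control. They add the equations, write the sum as a closed-loop Lyapunov equation, and estimate it by comparing an optimal cost with the cost of a given feedback. In a game, the same steps compare the total cost with the optimal cost of the cooperative problem, and this gives only a *lower* bound. The new observation is that the *determinant* of the total cost matrix has an upper bound, because the coupling terms have a favorable sign in Liouville's formula. The two bounds together control the matrix. A refinement of the determinant yields the exact admissible size of the cross weights.

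Section II solves the finite horizon problem, and Section III treats the infinite horizon problem. Section IV contains examples that show sharpness, and Section V concludes. The longer proofs are in the Appendices.

**Notations and definitions:** A prime denotes transposition, $\|\cdot\|$ is the spectral norm, and $\operatorname{Im}M$ is the range of $M$. Symmetric matrices are ordered as quadratic forms. A matrix is Hurwitz if its eigenvalues have negative real parts. We write $B=[B_1\ \cdots\ B_N]$ and $K=[K_1'\ \cdots\ K_N']'$, so that $BK=\sum_jB_jK_j$ and $K'K=\sum_jK_j'K_j$. The number of players is $N\ge2$, and
$$\theta_N=\frac{2N-1}{N-1}.$$
Thus $\theta_2=3$, and $\theta_N$ decreases to $2$.

## II. Finite Horizon LQ Nash Game

### A. Problem Formulation and Preliminaries

*1) Problem Formulation:* Consider the system
$$\dot x=Ax+\sum_{j=1}^NB_ju_j,\qquad x(t)=\xi\in\mathbb R^n, \tag{1}$$
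where $u_j\in\mathbb R^{m_j}$ is the control of player $j$. The cost of player $i$ is
$$J_i=\int_t^T\Big(x'Q_ix+\sum_{j=1}^Nu_j'R_{ij}u_j\Big)d\tau+x(T)'G_ix(T). \tag{2}$$
The coefficients are continuous functions on $[0,T]$, and the weights are symmetric.

**Assumption 1.** $Q_i\ge0$, $G_i\ge0$, $R_{ij}\ge0$ and $R_{ii}>0$ for all $i,j$.

**Definition 1.** A continuous gain $K$ on $[0,T]$ is a (linear feedback Nash) *equilibrium* if the following holds for every $i$ and every $(t,\xi)$. When $u_j=-K_jx$ for all $j\ne i$, the control generated by $u_i=-K_ix$ minimizes $J_i$ over all $u_i\in L^2(t,T)$.

We measure the cross weights by a number $\theta\ge0$ such that
$$R_{ij}\le\theta R_{jj}\qquad\text{for all } i\ne j. \tag{3}$$
The classical case, in which the cross weights vanish, is $\theta=0$.

**Problem 1.** Determine for which $\theta$, if any, Assumption 1 and (3) guarantee an equilibrium on every horizon.

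*2) Preliminaries:* Taking $R_{jj}^{1/2}u_j$ as the new control preserves (3) and all assumptions of this paper. Hence, **from now on, $R_{jj}=I$**.

For any continuous gain $K$, put $F=A-BK$ and define $P_i$ by
$$-\dot P_i=F'P_i+P_iF+Q_i+\sum_jK_j'R_{ij}K_j,\qquad P_i(T)=G_i. \tag{4}$$
Then $\xi'P_i(t)\xi$ is the cost of player $i$ under $K$, so $P_i\ge0$. The next lemma is classical [1]–[3].

**Lemma 1.** $K$ is an equilibrium if and only if
$$K_i=B_i'P_i,\qquad i=1,\dots,N. \tag{5}$$

*Proof.* Write a deviation of player $i$ as $u_i=-K_ix+v$ with $v\in L^2$. Then $\dot x=Fx+B_iv$, and differentiating $x'P_ix$ gives
$$J_i=\xi'P_i(t)\xi+\int_t^T\big[|v|^2+2v'(B_i'P_i-K_i)x\big]d\tau .$$
Hence (5) is sufficient. Conversely, at an equilibrium the term of first order in $v$ vanishes for all $v$. Thus $(B_i'P_i-K_i)x=0$ along every trajectory of $\dot x=Fx$, which gives (5). ∎

Equations (4)–(5) are the coupled Riccati equations of the game. Their right-hand side is polynomial in $(P_1,\dots,P_N)$. So they have a unique solution near $T$, and there is at most one equilibrium. The question is whether this solution extends to $[0,T]$.

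### B. Determinant Inequality

The following result is used for both horizons. For $\theta>1$ put
$$s=\frac{1+(N-1)\theta}{N},\qquad \beta=\frac2{\theta-1}. \tag{6}$$
Note that $s>1$, and that $s\le2$ if and only if $\theta\le\theta_N$. Given $K$ and a matrix $W\ge0$, let
$$H_i=W+K_i'K_i+\theta\sum_{j\ne i}K_j'K_j,\qquad H=\frac1N\sum_iH_i=W+sK'K. \tag{7}$$

**Theorem 1.** Suppose $0\le P_i\le U_i$, $U_i>0$ and $K_i=B_i'P_i$ for all $i$. Let $F=A-BK$ and $U=\frac1N\sum_iU_i$. Then
$$
\begin{aligned}
&2\operatorname{tr}F+(1+N\beta)\operatorname{tr}(U^{-1}H)-\beta\sum_i\operatorname{tr}(U_i^{-1}H_i)\\
&\qquad\le 2\operatorname{tr}A+\operatorname{tr}(U^{-1}W)-(2-s)\operatorname{tr}(KU^{-1}K').
\end{aligned} \tag{8}
$$

*Proof.* See Appendix A. ∎

If $-\dot U_i=F'U_i+U_iF+H_i$, then
$$-\frac d{dt}\log\det U_i=2\operatorname{tr}F+\operatorname{tr}(U_i^{-1}H_i),$$
and the same identity holds for $U$ and $H$. In that case the left-hand side of (8) equals $-\dot\Psi$, where
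$$\Psi=(1+N\beta)\log\det U-\beta\sum_i\log\det U_i. \tag{9}$$
Concavity of $\log\det$ gives $\Psi\ge\log\det U$.

### C. Solution to Problem 1

Let $W=I+\sum_iQ_i$ and $G=I+\sum_iG_i$. Let $\Gamma$ solve the linear equation
$$\dot\Gamma=A\Gamma+\Gamma A'-BB',\qquad\Gamma(T)=I. \tag{10}$$

**Theorem 2.** Fix $N\ge2$ and $\theta\ge0$. Every $N$-player game satisfying Assumption 1 and (3) has an equilibrium, whatever its horizon, if and only if $\theta\le\theta_N$.

In this case the equilibrium is unique in the class of Definition 1. It is given by (4)–(5), and for $0\le t\le T$,
$$\|P_i(t)\|\le N\,\|\Gamma(t)\|^{n-1}\det G\,\exp\int_t^T\operatorname{tr}(2A+\Gamma W)\,d\tau. \tag{11}$$

*Proof.* See Appendix B. ∎

**Remark 1.** For $\theta=0$, Theorem 2 says that the classical equations never blow up. In contrast to [7]–[11], nothing is required of the horizon, the dimension or the dynamics.

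The mechanism is simplest when $\theta=0$ and $\sum_iG_i>0$. The sum $P=\sum_iP_i$ is the cost matrix of $K$ in the cooperative problem, so it is bounded below by the cooperative optimum. Moreover, $P_iP^{-1}P_i\le P_i$ gives
$$-\frac d{dt}\log\det P\le2\operatorname{tr}A+\operatorname{tr}\Big(P^{-1}\sum_iQ_i\Big).$$
The correction terms in (9) serve to reach the exact constant $\theta_N$.

**Remark 2.** Multiplying $J_i$ by a constant $\alpha_i>0$ does not change the equilibria. In terms of the original weights, it therefore suffices that $\alpha_iR_{ij}\le\theta_N\alpha_jR_{jj}$ for some such constants. For two players with $R_{12}\le r_1R_{22}$ and $R_{21}\le r_2R_{11}$, this holds whenever $r_1r_2\le9$.

## III. Infinite Horizon LQ Nash Game and Stabilization

### A. Problem Formulation

Now let all coefficients be constant, let $x(0)=\xi$, and consider
$$J_i=\int_0^\infty\Big(x'Q_ix+\sum_ju_j'R_{ij}u_j\Big)dt .$$

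**Definition 2.** A constant gain $K$ is a *stabilizing equilibrium* if $F=A-BK$ is Hurwitz and the following holds for all $i$ and $\xi$. When $u_j=-K_jx$ for all $j\ne i$, the control generated by $u_i=-K_ix$ minimizes $J_i$ among the controls for which $u_i$ and $x$ are square integrable.

If $Q_i>0$, this class contains every control of finite cost. The proof of Lemma 1 applies again, since $x(t)\to0$ when $F$ is Hurwitz and $v\in L^2$. Thus $K$ is a stabilizing equilibrium if and only if $F$ is Hurwitz and the coupled algebraic Riccati equations
$$F'P_i+P_iF+Q_i+\sum_jK_j'R_{ij}K_j=0,\qquad K_i=B_i'P_i \tag{12}$$
hold for $i=1,\dots,N$.

The following assumption is in force throughout this section.

**Assumption 2.** The weights $Q_i$ and $R_{ij}$ are as in Assumption 1, each $B_i$ has full column rank, and $(A,B)$ is controllable.

Only joint controllability is required. No single player needs to be able to stabilize the system. We add one of the next two assumptions.

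**Assumption 3.** Each pair $(A,Q_i^{1/2})$ is detectable. For each ordered pair $i\ne j$, either $R_{ij}>0$ or $\operatorname{Im}B_i\subset\operatorname{Im}B_j$.

**Assumption 4.** Each $Q_i$ is positive definite, and one of the following holds:

a) $B$ is square and invertible;

b) $N=2$ and $\operatorname{rank}B=n$;

c) $N=2$ and $m_1=m_2=1$.

**Problem 2.** Find conditions on $\theta$ in (3) under which a stabilizing equilibrium exists.

### B. Solution to Problem 2

In [16], the algebraic equations are solved by a monotone limit of finite horizon solutions. Such monotonicity is not available for games. Instead we deform the game into a cooperative problem. For $0\le\lambda\le1$, let $\mathcal G_\lambda$ be the game with the same dynamics and the weights
$$Q_i^\lambda=(1-\lambda)Q_i+\lambda I,\qquad R_{ij}^\lambda=(1-\lambda)R_{ij}+\lambda I.$$
For a stabilizing equilibrium $K$ of $\mathcal G_\lambda$, define
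$$X_i=\int_0^\infty e^{Ft}B_iB_i'e^{F't}dt,\qquad X=\sum_iX_i .$$
Then $FX+XF'+BB'=0$, and (12) gives
$$\operatorname{tr}(B_i'P_iB_i)=\operatorname{tr}(Q_i^\lambda X_i)+\sum_j\operatorname{tr}(R_{ij}^\lambda K_jX_iK_j'). \tag{13}$$

Two lemmas are needed before the main results.

**Lemma 2.** Let Assumption 2 and (3) hold with $\theta<\theta_N$. There is a constant $c>0$ such that every stabilizing equilibrium of every $\mathcal G_\lambda$ satisfies
$$-\operatorname{tr}F\le c,\qquad \sum_i\operatorname{tr}(B_i'P_iB_i)\le c. \tag{14}$$

*Proof.* See Appendix C. ∎

**Lemma 3.** Let Assumption 2 hold. Let $K^\nu$ be a stabilizing equilibrium of $\mathcal G_{\lambda_\nu}$, where $\lambda_\nu\to\lambda$. If $\operatorname{tr}X+\operatorname{tr}(KXK')$ is bounded along the sequence, then a subsequence of $K^\nu$ converges to a stabilizing equilibrium of $\mathcal G_\lambda$.

*Proof.* See Appendix D. ∎

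The first main result covers all positive definite cross weights that satisfy (3). The second allows zero cross weights together with different input channels.

**Theorem 3.** Fix $N\ge2$ and $\theta\ge0$. Every $N$-player game satisfying Assumptions 2 and 3 and (3) has a stabilizing equilibrium if and only if $\theta<\theta_N$.

In this case the set of stabilizing equilibria is compact. Each of them satisfies (12), and the cost of player $i$ is $\xi'P_i\xi$.

*Proof.* See Appendix E. ∎

**Theorem 4.** Let Assumptions 2 and 4 and (3) hold with $\theta<\theta_N$. Then a stabilizing equilibrium exists. In particular, this holds when all cross weights are zero.

*Proof.* See Appendix F. ∎

**Remark 3.** Unlike the conditions of [12], these results allow $A$ to be arbitrarily unstable, and $B_i$ and $Q_i$ to be arbitrarily large. Case a) contains network games in which each player fully actuates his own state. Case c) holds in every state dimension. Uniqueness cannot be expected, since scalar games may already have several stabilizing equilibria [10], [13].

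## IV. Examples

### A. The Finite Horizon Case

**Example 1.** Let $n=1$, $A=0$, $B_i=1$, $Q_i=0$, $G_i=1$, and $R_{ij}=\theta>\theta_N$ for $i\ne j$. Then $s>2$ in (6). By uniqueness, the local solution of (4)–(5) has $P_i=p$ for all $i$, where
$$-\dot p=N(s-2)p^2,\qquad p(t)=\frac1{1-N(s-2)(T-t)} .$$
By Lemma 1, there is no equilibrium when $T\ge1/(N(s-2))$.

### B. The Infinite Horizon Case

**Example 2.** Let $n=1$, $A=0$, $B_i=Q_i=1$, and $R_{ij}=\theta\ge\theta_N$ for $i\ne j$. Assumptions 2 and 3 hold, and $s\ge2$. Adding the equations (12) gives
$$2\Big(\sum_iP_i\Big)^2=N+Ns\sum_iP_i^2>2N\sum_iP_i^2 .$$
This contradicts the Cauchy–Schwarz inequality, so there is no stabilizing equilibrium.

**Example 3.** This example shows that controllability in Theorem 3 cannot be replaced by stabilizability, even if each player can stabilize the system alone. Take $n=3$ and six players, indexed by $k$ modulo $6$, with
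$$A=\begin{bmatrix}19&0\\0&\Omega\end{bmatrix},\quad \Omega=\begin{bmatrix}-1&2\sqrt3\\-2\sqrt3&-1\end{bmatrix},\quad B_k=\begin{bmatrix}1\\0\\0\end{bmatrix},\quad Q_k=\begin{bmatrix}8&q_k'\\q_k&I_2\end{bmatrix}.$$
Here $q_0=(1,0)'$ and $q_k=0$ for $k\neq0$, so $Q_k>0$. Let $R_{kk}=R_{k,k-1}=1$, and let the other control weights be zero. Assumption 3 holds, and (3) holds with $\theta=1$.

Suppose a stabilizing equilibrium exists. Write the first row of $P_k$ as $K_k=(p_k,g_k')$, where $p_k\ge0$. Since $F$ is Hurwitz, $\gamma=\sum_kp_k-19$ is positive. The upper left entry of (12) reads
$$(\gamma-p_k)^2=\gamma^2-8-p_{k-1}^2 .$$
Hence every $p_k$ is less than $\gamma$, and
$$p_k=\gamma-\sqrt{\gamma^2-8-p_{k-1}^2}.$$
The right-hand side increases with $p_{k-1}$, and a periodic orbit of an increasing map is constant. So $p_k=p$ for all $k$, where $5p^2-19p-4=0$. This gives $p=4$ and $\gamma=5$.

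The lower left block of (12) now reads
$$(\Omega'-I)g_k+4g_{k-1}-4\sum_lg_l+q_k=0 .$$
Let $\omega=e^{\mathrm i\pi/3}$. Multiplying by $\omega^k$ and summing over $k$, we obtain
$$2\sqrt3\begin{bmatrix}\mathrm i&-1\\1&\mathrm i\end{bmatrix}\sum_k\omega^kg_k=-\begin{bmatrix}1\\0\end{bmatrix}.$$
The range of the matrix on the left is spanned by $(\mathrm i,1)'$, so this is impossible. Thus the game has no stabilizing equilibrium, although by Theorem 2 it has an equilibrium on every finite horizon.

## V. Conclusion

A comparison with the cooperative optimal cost, combined with a determinant inequality, gives a priori bounds for the Riccati equations of LQ Nash games. The results are as follows.

1) On finite horizons, existence for all data holds exactly when $\theta\le(2N-1)/(N-1)$. In particular, the classical equations without cross weights are always globally solvable.

2) On the infinite horizon, under Assumptions 2 and 3, existence for all data holds exactly when $\theta<(2N-1)/(N-1)$. The same condition is sufficient under Assumptions 2 and 4.

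We have not settled the infinite horizon problem for general controllable games with singular cross weights. Outside Assumptions 3 and 4, and for detectable state weights and $\theta<\theta_N$, Theorem 3 gives existence only after an arbitrarily small positive definite perturbation of the cross weights.

## Appendix A: Proof of Theorem 1

The matrix $M=U_i^{-1/2}P_iU_i^{-1/2}$ satisfies $0\le M\le I$, so $M^2\le M$. Equivalently, $P_iU_i^{-1}P_i\le P_i$. Since $K_i=B_i'P_i$, it follows that
$$\sum_i\operatorname{tr}(U_i^{-1}K_i'K_i)\le\sum_i\operatorname{tr}(B_i'P_iB_i)=\operatorname{tr}(BK)=\operatorname{tr}A-\operatorname{tr}F. \tag{15}$$
The matrix arithmetic–harmonic mean inequality [17] states that
$$\sum_iU_i^{-1}\ge NU^{-1}. \tag{16}$$

Write $H_i=(W+\theta K'K)-(\theta-1)K_i'K_i$, and recall that $\beta(\theta-1)=2$. From (15) and (16),
$$-\beta\sum_i\operatorname{tr}(U_i^{-1}H_i)\le-N\beta\operatorname{tr}\big[U^{-1}(W+\theta K'K)\big]+2\operatorname{tr}A-2\operatorname{tr}F .$$
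As $H=W+sK'K$, the left-hand side of (8) is therefore at most
$$2\operatorname{tr}A+\operatorname{tr}(U^{-1}W)+\big[s+N\beta(s-\theta)\big]\operatorname{tr}(KU^{-1}K').$$
Finally, $N(s-\theta)=1-\theta$, so $s+N\beta(s-\theta)=s-2$. ∎

## Appendix B: Proof of Theorem 2

*Necessity.* This is Example 1.

*Sufficiency.* Condition (3) remains true when $\theta$ increases, so we take $\theta=\theta_N$. Then $s=2$. Consider the solution of (4)–(5) on its maximal interval of existence ending at $T$. On this interval define $U_i$ by the linear equation
$$-\dot U_i=F'U_i+U_iF+H_i,\qquad U_i(T)=G, \tag{17}$$
with $H_i$ as in (7). If $\Phi$ is the transition matrix of $F$, then
$$U_i(t)=\Phi(T,t)'G\,\Phi(T,t)+\int_t^T\Phi(\tau,t)'H_i(\tau)\Phi(\tau,t)\,d\tau>0 .$$
The matrix $P_i$ has the same representation with the data of (4). By Assumption 1 and (3),
$$0\le G_i\le G,\qquad 0\le Q_i+\sum_jK_j'R_{ij}K_j\le H_i .$$
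Hence $0\le P_i\le U_i$, and Theorem 1 applies at each time.

Firstly, we bound $U=\frac1N\sum_iU_i$ from below. Averaging (17) gives
$$-\dot U=F'U+UF+W+2K'K .$$
Thus $Y=U^{-1}$ satisfies
$$\dot Y=AY+YA'-BB'+D,$$
where
$$D=Y(W+K'K)Y+(YK'-B)(YK'-B)'\ge0 .$$
Let $\Phi_A$ be the transition matrix of $A$. Comparing with (10), and using $G\ge I$, we get
$$\Gamma(t)-Y(t)=\Phi_A(t,T)(I-G^{-1})\Phi_A(t,T)'+\int_t^T\Phi_A(t,\tau)D(\tau)\Phi_A(t,\tau)'d\tau\ge0 .$$
Therefore
$$U^{-1}\le\Gamma. \tag{18}$$

Secondly, we bound $\det U$ from above. By (8), (9) and (18),
$$-\dot\Psi\le\operatorname{tr}(2A+\Gamma W).$$
Since $\Psi(T)=\log\det G$ and $\Psi\ge\log\det U$, integration gives
$$\det U(t)\le\det G\,\exp\int_t^T\operatorname{tr}(2A+\Gamma W)\,d\tau. \tag{19}$$

By (18), every eigenvalue of $U$ is at least $\|\Gamma\|^{-1}$. Hence $\|U\|\le\|\Gamma\|^{n-1}\det U$. Together with (19) and $0\le P_i\le U_i\le NU$, this proves (11) on the maximal interval.

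The right-hand side of (11) is bounded on $[0,T]$, so the solution extends to all of $[0,T]$. Existence and uniqueness of the equilibrium follow from Lemma 1. ∎

## Appendix C: Proof of Lemma 2

We may assume $1<\theta<\theta_N$, so that $1<s<2$. Let $W=I+\sum_iQ_i$. For all $\lambda$ we have $Q_i^\lambda\le W$, $R_{ii}^\lambda=I$ and $R_{ij}^\lambda\le\theta I$.

Given a stabilizing equilibrium of $\mathcal G_\lambda$, define $U_i$ by
$$F'U_i+U_iF+H_i=0,$$
and let $U$ be the average of the $U_i$. Since $F$ is Hurwitz, $U_i>0$ and $0\le P_i\le U_i$. Multiplying each Lyapunov equation by the inverse of its solution and taking traces gives
$$\operatorname{tr}(U_i^{-1}H_i)=\operatorname{tr}(U^{-1}H)=-2\operatorname{tr}F. \tag{20}$$
So the left-hand side of (8) is zero.

Let $\xi'P_*\xi$ be the optimal value of the cooperative cost $\int_0^\infty(x'Wx+|u|^2)dt$ for system (1). The matrix $P_*$ is positive definite and does not depend on $\lambda$ or $K$. Along the closed loop $u=-Kx$,
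$$\xi'U\xi=\int_0^\infty(x'Wx+s|u|^2)dt\ge\xi'P_*\xi .$$
Thus $\operatorname{tr}(U^{-1}W)\le w$, where $w=\operatorname{tr}(P_*^{-1}W)$. Inequality (8) now yields
$$(2-s)\operatorname{tr}(KU^{-1}K')\le2\operatorname{tr}A+w .$$
Substituting in (20), we obtain
$$-2\operatorname{tr}F\le w+\frac s{2-s}(2\operatorname{tr}A+w).$$
This is the first bound in (14). The second follows from $\sum_i\operatorname{tr}(B_i'P_iB_i)=\operatorname{tr}A-\operatorname{tr}F$. ∎

## Appendix D: Proof of Lemma 3

We use the standard argument that the kernel of a semi-definite Lyapunov solution is invariant, as in [16, Appendix G]. The index $\nu$ is omitted. Put $Z=KX$. Then
$$AX+XA'-BZ-Z'B'+BB'=0, \tag{21}$$
and for every vector $v$,
$$|Zv|^2\le\operatorname{tr}(KXK')\,v'Xv. \tag{22}$$
Hence $X$ and $Z$ are bounded. Along a subsequence they converge to limits $\bar X\ge0$ and $\bar Z$, which satisfy (21).

Let $\bar Xv=0$. By (22), $\bar Zv=0$. Evaluating the quadratic form (21) at $v$ gives $B'v=0$. Applying (21) to $v$ then gives $\bar XA'v=0$. So $\ker\bar X$ is an $A'$-invariant subspace of $\ker B'$, and controllability implies $\bar X>0$.

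It follows that $K=ZX^{-1}$ converges to some $\bar K$. The matrix $\bar F=A-B\bar K$ satisfies
$$\bar F\bar X+\bar X\bar F'+BB'=0 .$$
If $\bar F'v=\mu v$ with $v\ne0$, then $B'v\ne0$ by controllability, and
$$2\operatorname{Re}\mu\;v^*\bar Xv=-|B'v|^2<0 .$$
Thus $\bar F$ is Hurwitz. The solution of a Lyapunov equation depends continuously on its data near a Hurwitz matrix. Therefore the $P_i$ converge, and (12) holds in the limit. ∎

## Appendix E: Proof of Theorem 3

*Necessity.* This is Example 2.

*Sufficiency.* Firstly, we show that the set
$$\mathcal E=\{(K,\lambda):\ 0\le\lambda\le1,\ K\text{ is a stabilizing equilibrium of }\mathcal G_\lambda\}$$
is compact. All bounds below are uniform on $\mathcal E$. By Lemma 2, each term on the right of (13) is at most $c$.

If $j=i$ or $R_{ij}>0$, then $R_{ij}^\lambda$ is uniformly positive definite, so $\operatorname{tr}(K_jX_iK_j')$ is bounded. Otherwise $\operatorname{Im}B_i\subset\operatorname{Im}B_j$. Then $B_iB_i'\le aB_jB_j'$ for some constant $a$, so $X_i\le aX_j$ and
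$$\operatorname{tr}(K_jX_iK_j')\le a\operatorname{tr}(K_jX_jK_j')\le ac .$$
Hence $\operatorname{tr}(KX_iK')$ is bounded for every $i$.

Since $Q_i\le\max(1,\|Q_i\|)Q_i^\lambda$, the quantity $\operatorname{tr}(Q_iX_i)$ is bounded too. By detectability, choose $L_i$ so that $A-L_iQ_i^{1/2}$ is Hurwitz. For a column $b$ of $B_i$, the trajectory $x(t)=e^{Ft}b$ solves
$$\dot x=(A-L_iQ_i^{1/2})x+L_iQ_i^{1/2}x-BKx .$$
This is a fixed stable system. Its inputs $Q_i^{1/2}x$ and $Kx$ are bounded in $L^2$ by the preceding estimates. So $x$ is bounded in $L^2$, which means that $\operatorname{tr}X_i$ is bounded. By Lemma 3, $\mathcal E$ is compact.

Secondly, we use three properties of the Brouwer degree on a bounded open set [18]:

- It is invariant under continuous homotopies that have no zero on the boundary.
- For a smooth map with nondegenerate zeros, it is the sum of the signs of the Jacobian determinants at the zeros.
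- A map of nonzero degree has a zero.

Let $\mathcal K$ be the open set of gains for which $A-BK$ is Hurwitz. For $K\in\mathcal K$, let $P_i(K,\lambda)$ solve the first equation in (12) with the weights of $\mathcal G_\lambda$. Define the smooth map
$$h_\lambda(K)=\big(K_i-B_i'P_i(K,\lambda)\big)_{i=1}^N .$$
Its zero set in $\mathcal K\times[0,1]$ is $\mathcal E$. By compactness, there is a bounded open set $\mathcal O$, with closure in $\mathcal K$, that contains the zeros of every $h_\lambda$. Hence $h_0$ and $h_1$ have the same degree on $\mathcal O$.

At $\lambda=1$ all players have the same cost matrix $P=P(K)$, which solves
$$F'P+PF+I+K'K=0 .$$
A zero of $h_1$ is a gain $K=B'P$, where $P$ is a stabilizing solution of
$$A'P+PA+I-PBB'P=0 .$$
By standard LQ theory there is exactly one such solution [4]. Differentiating the Lyapunov equation in the direction $\delta K$ gives
$$F'\delta P+\delta P\,F+\delta K'(K-B'P)+(K-B'P)'\delta K=0 .$$
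So $\delta P=0$ at the zero of $h_1$, and the Jacobian of $h_1$ there is the identity. The degree is therefore one, and $h_0$ has a zero. This zero is a stabilizing equilibrium of the given game. The set of all such equilibria is the section of $\mathcal E$ at $\lambda=0$, so it is compact. ∎

## Appendix F: Proof of Theorem 4

We may assume $1<\theta<\theta_N$. For $\lambda>0$, the game $\mathcal G_\lambda$ satisfies the hypotheses of Theorem 3. Choose $\lambda_\nu\downarrow0$ and a stabilizing equilibrium of each $\mathcal G_{\lambda_\nu}$. We omit the index $\nu$, and $C$ denotes constants independent of it.

The matrices $Q_i^\lambda$ are uniformly positive definite. By (13) and (14),
$$\operatorname{tr}X_i+\operatorname{tr}(K_iX_iK_i')\le C. \tag{23}$$
Let $\rho$ be the spectral radius of $F$. Step 1 gives resolvent estimates, Step 2 shows that it suffices to bound $\rho$, and Steps 3 and 4 bound it.

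*1) Resolvent estimates.* Let $M>0$ satisfy $F'M+MF\le0$, and write $\|L\|_M=\|M^{1/2}LM^{-1/2}\|$ for any complex $n\times n$ matrix $L$. Put $\tilde F=M^{1/2}FM^{-1/2}$. The matrix $-(\tilde F+\tilde F')$ is positive semi-definite, and its trace is at most $2c$ by (14). Hence its Frobenius norm is at most $2c$, and
$$-(F'M+MF)\le2cM. \tag{24}$$

Following Henrici [19], bring $\tilde F$ by a unitary similarity to the form $\Lambda+E$, with $\Lambda$ diagonal and $E$ strictly upper triangular. Then $E$ is the strictly upper triangular part of a matrix unitarily similar to $\tilde F+\tilde F'$, so $\|E\|\le2c$. Let $d(z)$ be the distance from $z$ to the spectrum of $F$. The triangle inequality and a Neumann series give
$$\|F\|_M\le\rho+2c,\qquad \|(zI-F)^{-1}\|_M\le\frac2{d(z)}\quad\text{if } d(z)\ge4c. \tag{25}$$

By (12), these estimates apply to $M=P_i>0$. In particular, (24) gives $Q_i^\lambda\le2cP_i$, so $P_i^{-1}$ is bounded. Also $\|P_i^{1/2}B_i\|^2\le c$ by (14). Since $K_i=B_i'P_i$, every matrix $L$ satisfies
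$$\|LB_i\|+\|K_iLB_i\|\le C\|L\|_{P_i}. \tag{26}$$

*2) It suffices to bound $\rho$.* Suppose $\rho$ is bounded along a subsequence. By (12), (14) and (25),
$$\operatorname{tr}(Q_i^\lambda FX_iF')\le\operatorname{tr}(B_i'F'P_iFB_i)\le c(\rho+2c)^2 .$$
So $FX_i^{1/2}$ is bounded. Together with (23), this bounds
$$\sum_{j\ne i}B_jK_jX_i^{1/2}=(A-F-B_iK_i)X_i^{1/2}.$$
In each case of Assumption 4, the matrix formed by the blocks $B_j$ with $j\ne i$ has full column rank. Hence every $K_jX_i^{1/2}$ is bounded, and so is $\operatorname{tr}(KXK')$. Lemma 3 then gives a stabilizing equilibrium of $\mathcal G_0$.

It remains to derive a contradiction from $\rho\to\infty$.

*3) Cases a) and b).* Here $BB'>0$. The matrix $M=X^{-1}$ satisfies $F'M+MF=-MBB'M$, so (24) gives $BB'\le2cX$. By this and (23), both $X$ and $X^{-1}$ are bounded. Thus $\|\cdot\|_{X^{-1}}$ is uniformly equivalent to $\|\cdot\|$.

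Number the eigenvalues of $F$ as $\mu_1,\dots,\mu_n$, with $|\mu_1|=\rho$. Pass to a subsequence along which each $|\mu_l-\mu_1|$ is either bounded or tends to infinity. For a fixed large radius $r$ and all large $\nu$, the circle $|z-\mu_1|=r$ encloses exactly the eigenvalues of the first kind, and $d(z)\ge4c$ on it. Let
$$\Pi=\frac1{2\pi\mathrm i}\oint_{|z-\mu_1|=r}(zI-F)^{-1}dz$$
be the corresponding spectral projection. By (25), $\|\Pi\|$ and all $\|\Pi\|_{P_i}$ are bounded. Therefore, by (26),
$$\operatorname{tr}(F\Pi)=\operatorname{tr}(A\Pi)-\sum_i\operatorname{tr}(K_i\Pi B_i)$$
is bounded. However, $\operatorname{tr}(F\Pi)$ is the sum of the enclosed eigenvalues, which equals $(\operatorname{rank}\Pi)\mu_1+O(1)$. This contradicts $\rho\to\infty$.

*4) Case c).* If the nonzero vectors $B_1$ and $B_2$ are parallel, Theorem 3 already gives the result. So assume that $B$ has rank two. The $2\times2$ rational matrix
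$$S(z)=I-K(zI-F)^{-1}B$$
satisfies
$$BS(z)=(zI-A)(zI-F)^{-1}B,\qquad \det S(z)=\frac{\det(zI-A)}{\det(zI-F)}. \tag{27}$$
Since $B$ has a left inverse, (25)–(27) show that for $d(z)\ge4c$,
$$\|S(z)\|\le\frac{C(1+|z|)}{d(z)},\qquad |S_{ii}(z)-1|\le\frac C{d(z)}. \tag{28}$$

By (14), the real parts of the eigenvalues of $F$ lie in $[-c,0)$. Along a subsequence, the real polynomial $\det(zI-F/\rho)$ therefore converges to
$$\chi(z)=z^{n-2k}\prod_{l=1}^k(z^2+\omega_l^2),\qquad \omega_l>0 .$$
Here $k\ge1$, because $F/\rho$ has spectral radius one.

The entries of $\det(zI-F/\rho)\,S(\rho z)$ are real polynomials of degree at most $n$. The off-diagonal entries have degree at most $n-1$. By (28) they are all bounded on the circle $|z|=2$, so their coefficients converge along a further subsequence. Using the second bound in (28), we conclude that, away from the zeros of $\chi$,
$$S(\rho z)\longrightarrow\begin{bmatrix}1&f(z)\\g(z)&1\end{bmatrix},$$
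where $f$ and $g$ are real, strictly proper rational functions whose poles are zeros of $\chi$.

For real $z>0$ we have $d(\rho z)\ge\rho z$. So (28) bounds $f$ and $g$ uniformly on $(0,\infty)$, and they have no pole at zero. Hence they are continuous on the whole real line. Passing to the limit in the determinant formula (27) gives
$$f(z)g(z)=1-\prod_{l=1}^k\frac{z^2}{z^2+\omega_l^2}. \tag{29}$$

The right-hand side of (29) is positive for all real $z$, so $f$ has no real zero. On the other hand, as $z\to\infty$,
$$f(z)=\frac az+O(z^{-2}),\qquad g(z)=\frac bz+O(z^{-2}),$$
and (29) gives $ab=\sum_l\omega_l^2>0$. Thus $a\ne0$, and $f$ takes opposite signs near $+\infty$ and $-\infty$. By continuity $f$ has a real zero, which is a contradiction. ∎
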